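\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb RP}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\lieq}{\mathfrak q}
\newcommand{\liev}{\mathfrak v}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\inv}{^{-1}}

\title[Lattice actions in the critical dimension]{Lattice actions in the critical dimension: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown, Rodriguez Hertz, and Wang showed that an infinite $C^r$ action, $r>1$, of a lattice in $\SL(n,\R)$, $n\ge 3$, on a closed connected $(n-1)$-manifold is conjugate to a projective action or to a lift of one. We give a short proof. It starts from the same invariant measure as theirs, and replaces their analysis of leafwise measures by a functional equation in one variable. With some further steps, the method yields their classification for all higher-rank $\R$-split groups, now for every $r>1$.
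\end{abstract}

\maketitle

\section{Introduction and the main result for lattices in $\SL(n,\R)$}

By Margulis's superrigidity theorem, a higher-rank lattice has very few linear representations. The \textbf{Zimmer program} predicts that its smooth actions on compact manifolds are similarly scarce. For a lattice in $\SL(n,\R)$, $n\ge3$, Brown, Fisher, and Hurtado \cite{BFH22,BFH} proved that all $C^r$ actions, $r>1$, in dimension less than $n-1$ have finite image. This paper concerns the next dimension.

\subsection{Classification in dimension $n-1$}
The defining representation of $\SL(n,\R)$ and its dual induce actions on $\RP^{n-1}$ and $S^{n-1}$. We call these the \textbf{standard projective actions}. The two representations correspond to the two conjugacy classes of parabolic subgroups of codimension $n-1$, and both must be allowed.

\begin{theorem}[{Brown--Rodriguez Hertz--Wang \cite[Theorem 1.1]{BRW}}]\label{thm:sl}
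Let $\Gamma$ be a lattice in $\SL(n,\R)$, $n\ge3$, let $M$ be a closed connected $(n-1)$-manifold, and let $1<r\le\infty$. Suppose $\alpha\colon\Gamma\to\Diff^r(M)$ has infinite image. Then one of the following holds.
\begin{enumerate}
\item A $C^r$ diffeomorphism $M\to\RP^{n-1}$ conjugates $\alpha$ to a standard projective action.
\item A $C^r$ diffeomorphism $M\to S^{n-1}$ conjugates the restriction of $\alpha$ to a subgroup of index at most $2$ to a standard projective action.
\end{enumerate}
\end{theorem}

\subsection{Comparison with the original proof}
The only earlier proof we know is that of \cite{BRW}; later work such as \cite{RW} takes the theorem as an input. Like \cite{BRW}, we begin with two results from the proof of Zimmer's conjecture, quoted in \S\ref{ss:inputs}. Some input of this strength is to be expected, since Theorem \ref{thm:sl}, applied to products with tori, implies finiteness in lower dimensions. The two results give a \emph{measurable} equivariant family of measures on $M$, indexed by $\RP^{n-1}$ or $S^{n-1}$. The problem solved in \cite{BRW} is to pass from this family to a smooth conjugacy.

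That passage occupies \S\S7--11 of \cite{BRW}, together with much of \S5. Leafwise measures are shown to be homogeneous using entropy and groups of subresonant maps. They are assembled by induction over Lyapunov foliations. The resulting graphs are then glued using a graph transform argument and Journ\'e's theorem.

We use none of these tools and no statement proved in \cite{BRW}. Our argument has three steps.
\begin{enumerate}
\item Each measure in the family has finitely many atoms. Each atom has an open basin of attraction, on which an explicit limit defines affine coordinates.
\item Move the parameter along a root group in equal steps. By ergodicity of the kernel of the root, successive displacements of an atom have a constant ratio $\kappa$. Computing four steps in two ways gives $(1+\kappa)^2=1+\kappa+\kappa^2+\kappa^3$, which forces $\kappa=1$. So the atom moves affinely.
\item The atoms therefore depend smoothly on the parameter on an open set, and by minimality they do so everywhere.
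\end{enumerate}

\subsubsection*{Sources of the ideas}
Proving regularity of a boundary map one root group at a time, using ergodicity of centralizers, is Margulis's method for superrigidity; see \cite[Chapter 5]{Zim}. Kernels of Lyapunov exponents were used for measure rigidity by Katok and Spatzier \cite{KaSp}, and were combined with affine structures on leaves in \cite{KK} and \cite{BRW}. Proposition \ref{prop:lin} is an elementary case of non-stationary normal forms \cite{GK,KS,Mel}, which we prove directly. That negative exponents force atoms is well known; see \cite{RuW,BRW22}. Lemma \ref{lem:atoms}(2) is a version of Mautner's argument.

\section{Statement for general $\R$-split groups}

Let $G$ be a connected semisimple Lie group whose simple factors are all $\R$-split of rank at least $2$. Let $\lieg$ be its Lie algebra and $\calZ$ its center. Write $v(G)$ for the least codimension of a proper parabolic subgroup, so that $v(\SL(n,\R))=n-1$.

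\begin{theorem}\label{thm:split}
Let $\Gamma\subset G$ be an irreducible lattice, let $M$ be a closed connected manifold of dimension $v(G)$, and let $1<r\le\infty$. Suppose $\alpha\colon\Gamma\to\Diff^r(M)$ has infinite image. Then there are a parabolic subgroup $Q$ of codimension $v(G)$ and a $\Gamma$-equivariant $C^r$ covering map $p\colon M\to G/Q$.
\end{theorem}

This is \cite[Theorem 2.3]{BRW}, where it is assumed that $r$ exceeds a constant $r_{\min}(\lieg)\ge1$. For $\mathfrak{sp}(2n,\R)$, for example, that constant is $2$. We do not treat the results of \cite{BRW} on non-split groups, local rigidity, smooth factors, or embedded boundaries.

The hypotheses of Theorem \ref{thm:split} are in force from now on. The proof of Theorem \ref{thm:sl} is complete at the end of \S\ref{sec:rig}. Section \ref{sec:split} is needed only for the other groups.

\section{The induced $G$-action and the main technical theorem}

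\subsection{Suspension and fiberwise metrics}
Let $M^\alpha=(G\times M)/\Gamma$, where $(g,y)\gamma=(g\gamma,\alpha(\gamma)\inv y)$. The group $G$ acts by left translation on the first factor. We always write $x=(g,y)$, and we regard objects on $M^\alpha$ as $\Gamma$-equivariant objects on $G\times M$. Thus the fiberwise tangent space at $x$ is $T_yM$, and the fiberwise derivative of an element of $G$ is the identity.

Fix a right-invariant Riemannian distance $d_G$ on $G$. The function $\ell(g)=d_G(g,\Gamma)$ is integrable on $G/\Gamma$; see \cite[\S2.1]{BRW22}. Choose a nearest point $[g]\in\Gamma$ to $g$, in a Borel way, so that $[g\gamma]=[g]\gamma$. Pull back a fixed smooth Riemannian metric on $M$ by $\alpha([g])$. This gives a distance $d_g$ and a norm $\|\cdot\|_g$ on $\{g\}\times M$, and these descend to $M^\alpha$.

We have $d_G([hg][g]\inv,e)\le2\ell(g)+2d_G(h,e)$. By \cite{LMR}, word length in $\Gamma$ is bounded by an affine function of $d_G(\cdot,e)$ (for infinite center, see \cite[\S3.9]{BFH}). Composition with a generator is a bounded operator on $C^s(M)$. Hence, for each finite $1\le s\le r$,
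\begin{equation}\label{eq:growth}
\log\bigl\|\alpha([hg][g]\inv)^{\pm1}\bigr\|_{C^s}\le C_s\bigl(1+\ell(g)+d_G(h,e)\bigr).
\end{equation}

By \textbf{recurrence} we mean the following form of Poincar\'e's theorem. If $T$ preserves a probability measure and $\Delta$ is a measurable real function, then for a.e.\ $x$ some subsequence of $\Delta(T^mx)$ tends to $\Delta(x)$.

\subsection{Results from the proof of Zimmer's conjecture}\label{ss:inputs}
Let $A$ be a connected split Cartan subgroup. We view roots as homomorphisms $A\to\R$. Consider an ergodic $A$-invariant probability measure on $M^\alpha$ that projects to Haar measure on $G/\Gamma$. By \eqref{eq:growth}, Oseledets' theorem applies to the fiberwise derivative. It gives an $A$-invariant splitting of $T_yM$ and homomorphisms $A\to\R$, the \textbf{fiberwise Lyapunov exponents}. By recurrence, these are the same for all measurable norms making the cocycle $\log$-integrable.

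\begin{theorem}[\cite{BFH}]\label{thm:BFH}
There is a $\calZ A$-invariant probability measure on $M^\alpha$ that projects to Haar measure and is not $G$-invariant.
\end{theorem}

In detail, an action in dimension $v(G)$ with uniform subexponential growth of derivatives has finite image \cite[proof of Theorem B, Steps 2 and 3]{BFH}. So \cite[Theorem D]{BFH} gives a $\calZ A$-invariant measure over Haar measure with a nonzero fiberwise exponent. In this dimension, cocycle superrigidity forbids such exponents for $G$-invariant measures \cite[\S2.2]{BFH}.

\begin{theorem}[{\cite[Proposition 5.1]{BRW22}; see also \cite[\S2.2]{BFH}}]\label{thm:NR}
Let $\mu$ be an ergodic $A$-invariant probability measure on $M^\alpha$ projecting to Haar measure. If no fiberwise exponent is a positive multiple of the root $\beta$, then the root group of $\beta$ preserves $\mu$.
\end{theorem}

\subsection{The measure $\mu$}\label{ss:mu}
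By Moore's theorem \cite[Theorem 2.2.6]{Zim}, every nontrivial subgroup of $A$ is ergodic on $G/\Gamma$. So the measure in Theorem \ref{thm:BFH} has an $A$-ergodic component $\mu$ that projects to Haar measure and is not $G$-invariant. Let $Q_1$ be its stabilizer, with Lie algebra $\lieq\ne\lieg$, and let $\Phi$ be the set of roots $\beta$ with $\lieg^\beta\not\subset\lieq$.

Distinct roots are not positively proportional, so Theorem \ref{thm:NR} gives
\[
\operatorname{codim}\lieq=|\Phi|\le\dim M=v(G).
\]
A subalgebra that contains $\mathrm{Lie}(A)$ and has codimension at most $v(G)$ is parabolic \cite[Lemma 3.7]{BFH22}. (For $\SL(n,\R)$ this is elementary. A proper subalgebra containing the diagonal preserves a coordinate subspace of some dimension $0<j<n$, whose stabilizer has codimension $j(n-j)\ge n-1$.)

Thus $\lieq$ is the Lie algebra of a maximal parabolic subgroup $Q$, and $|\Phi|=\dim M$. It follows that the fiberwise exponents are simple and have the form
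\[
\lambda_\beta=c_\beta\beta,\qquad c_\beta>0,\quad\beta\in\Phi.
\]
Write $T_yM=\bigoplus_{\beta\in\Phi}E_\beta(x)$ for the Oseledets splitting into lines. Let $V$ be the unipotent group with Lie algebra $\liev=\bigoplus_{\beta\in\Phi}\lieg^\beta$. Then $V\cap Q=\{e\}$, and no two roots in $\Phi$ are proportional.

We have $Q^\circ\subset Q_1\subset Q$. So $Q_1$ has finite index in $Q$ if $\calZ$ is finite. If $\calZ$ is infinite, we choose $\mu$ so that this still holds; see \S\ref{ss:center}.

\subsection{The boundary family}
Lift $\mu$ to $G\times M$ and disintegrate it over Haar measure into probability measures $\mu_g$ on $M$. Put $B=G/Q_1$ and $\xi(g)=g\inv Q_1$. For each $g$, the map $v\mapsto\xi(vg)$ is a diffeomorphism from $V$ onto an open neighborhood of $\xi(g)$.

Since $\mu$ is $Q_1$-invariant, $\mu_g=\nu_{\xi(g)}$ a.e.\ for a measurable family $(\nu_\xi)_{\xi\in B}$. This family satisfies $\nu_{\gamma\xi}=\alpha(\gamma)_*\nu_\xi$. Let $X\subset B\times M$ be the support of $\bar\mu=\int\delta_\xi\otimes\nu_\xi\,d\xi$, where $d\xi$ is a smooth volume. The set $X$ is compact and $\Gamma$-invariant.

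Say that a point of $B$ is \textbf{smooth} if it has an open neighborhood $O$ and there are $C^r$ local diffeomorphisms $\sigma_1,\dots,\sigma_k\colon O\to M$ with disjoint graphs such that $\nu_\xi=\frac1k\sum_j\delta_{\sigma_j(\xi)}$ for a.e.\ $\xi\in O$.

\begin{theorem}\label{thm:tech}
Almost every point of $B$ is smooth.
\end{theorem}

\section{Proof of the main results from Theorem \ref{thm:tech}}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $\varpi\colon B\to G/Q$ be the natural finite covering. The non-smooth points form a compact $\Gamma$-invariant null set, and so does their image under $\varpi$. A lattice acts minimally on $G/Q$ \cite[Lemma 8.5]{Mos}, so every point is smooth. Hence $X$ is a compact $C^r$ submanifold, and its projections to $B$ and $M$ are local diffeomorphisms. As $B$ and $M$ are connected, both projections are finite coverings.

We claim that for $(\xi,y)\in X$ the point $\varpi(\xi)$ depends only on $y$. Consider
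\[
X_2=\{(\xi,\xi',y):(\xi,y),(\xi',y)\in X\},
\]
which is a finite cover of $B$ through its first coordinate. The finite nonempty sets
\[
S(\xi)=\{\varpi(\xi'):(\xi,\xi',y)\in X_2\text{ for some }y\}
\]
satisfy $S(\gamma\xi)=\gamma S(\xi)$. So $g\mapsto gS(\xi(g))$ is a $Q_1$-equivariant map defined on $G/\Gamma$. Averaging the uniform measures on these sets over $G/\Gamma$ gives a $Q_1$-invariant probability measure on $G/Q$.

This measure is the Dirac mass at $eQ$. Indeed, in an equivariant projective embedding of $G/Q$, every orbit of a root group converges as $t\to\infty$. By recurrence, almost every point is fixed by all root groups in $Q_1$. By the Bruhat decomposition, $eQ$ is the only such point.

Thus $S(\xi)=\{\varpi(\xi)\}$ for a.e.\ $\xi$. So $\varpi(\xi)=\varpi(\xi')$ on a dense subset of $X_2$, hence on all of $X_2$, which proves the claim. The formula $p(y)=\varpi(\xi)$ now defines an equivariant $C^r$ local diffeomorphism $M\to G/Q$. It is a covering because $M$ is compact.
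\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sl}]
Here $G/Q$ is $\RP^{n-1}$ with a standard projective action. Its fundamental group has order $2$. So either $p$ is a diffeomorphism, or it lifts to a $C^r$ diffeomorphism $h\colon M\to S^{n-1}$. In the second case, $h\alpha(\gamma)h\inv$ agrees with the standard action of $\gamma$ up to a sign. The sign is a homomorphism $\Gamma\to\{\pm1\}$, and its kernel is the required subgroup.
\end{proof}

\section{Linearization of the contracting dynamics}

Fix $a\in A$ with $\max_{\beta\in\Phi}\lambda_\beta(a)=-1$. Then $a^mva^{-m}\to e$ for all $v\in V$. Let $E(x)$ be the sum of the lines $E_\beta(x)$ with $\lambda_\beta(a)=-1$, and let $\pi=\pi_x$ be the projection onto $E(x)$ along the other lines. Fix $\tau>1$ such that the other exponents of $a$ are at most $-\tau$. For $\SL(n,\R)$ we will choose $a$ so that $\pi$ is the identity, and then all terms containing $1-\pi$ below vanish.

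Given $x=(g,y)$, put $F_m=\alpha([a^mg])$, $y_m=F_m(y)$, and $L_m=D_yF_m$. Call $x$ \textbf{regular} if $\ell(a^mg)=o(m)$ and
\begin{equation}\label{eq:osel}
\begin{gathered}
\|L_m\pi\|\le e^{-m+o(m)},\qquad\|\pi L_m\inv\|\le e^{m+o(m)},\\
\|L_m(1-\pi)L_j\inv\|\le e^{-\tau(m-j)+o(m)}\quad\text{uniformly in }0\le j\le m.
\end{gathered}
\end{equation}
Almost every point is regular, by the theorems of Birkhoff and Oseledets. The \textbf{basin} of $x$ is
\[
W_x=\Bigl\{z\in M:\limsup_{m\to\infty}\tfrac1m\log d_{a^mg}(y,z)<0\Bigr\}.
\]
Write $z_m=\exp_{y_m}\inv F_m(z)$ whenever $F_m(z)$ is close to $y_m$.

\begin{proposition}\label{prop:lin}
Let $x$ be regular.
\begin{enumerate}
\item The set $W_x$ is open. The limit $\psi_x(z)=\lim_m\pi L_m\inv z_m$ defines a $C^r$ map $W_x\to E(x)$, with $\psi_x(y)=0$ and $D_y\psi_x=\pi$.
\item If $x'=(hg,y')$ is regular, with $h\in AV$ and $y'\in W_x$, then $W_{x'}=W_x$ and $\psi_{x'}=\Lambda\circ\psi_x$ for an affine bijection $\Lambda$.
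\item If $\psi_x(z)=0$, then $d_{a^mg}(y,z)\le e^{-\tau m+o(m)}$.
\end{enumerate}
\end{proposition}

Part (3) is used only in \S\ref{sec:split}.

\begin{proof}
Fix $0<\theta<\min\{1,r-1\}$. Call a sequence of maps \textbf{tempered} if its $C^s$ norms are at most $e^{o(m)}$ for each finite $s\le r$. By \eqref{eq:growth}, the sequences $(F_{m+1}F_m\inv)^{\pm1}$ are tempered. In exponential charts we therefore have
\begin{equation}\label{eq:rec}
z_{m+1}=L_{m+1}L_m\inv z_m+R_m(z_m).
\end{equation}
Here the maps $R_m$ are tempered, are defined on balls of radius $e^{-o(m)}$, and satisfy $R_m(0)=0$ and $D_0R_m=0$.

Fix a finite $s\in[1+\theta,r]$. Let $\zeta$ map the Euclidean unit ball into the domain of $R_m$, with $\|\zeta\|_{C^s}\le1$. Since $D_0R_m=0$, we have $\|DR_m\circ\zeta\|_{C^{s-1}}\le e^{o(m)}\|\zeta\|_{C^s}^\theta$. The chain rule then gives
\begin{equation}\label{eq:comp}
\|R_m\circ\zeta\|_{C^s}\le e^{o(m)}\|\zeta\|_{C^s}^{1+\theta}.
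\end{equation}

(1) Fix $z\in W_x$. Choose $0<c<1/2$ with $|z_m|\le e^{-2cm}$ for large $m$, and let $0<\epsilon<\theta c/4$. On $T_{y_m}M$ use the norm
\[
|w|_m=\sup_{j\ge m}e^{(1-\epsilon)(j-m)}|L_jL_m\inv w|.
\]
By \eqref{eq:osel}, $|w|\le|w|_m\le Ce^{\epsilon m}|w|$. In these norms, $L_{m+1}L_m\inv$ has norm at most $e^{-(1-\epsilon)}$.

Parametrize a neighborhood of $z$ by the unit ball. Let $t_m$ be the $C^s$ norm of $\exp_{y_m}\inv\circ F_m$ in this parametrization, with values measured by $|\cdot|_m$. Take $m_0$ large, and then rescale the parametrization about $z$ until $t_{m_0}\le e^{-cm_0}$. If $m\ge m_0$ and $t_m\le e^{-cm}$, then \eqref{eq:rec} and \eqref{eq:comp} give
\[
t_{m+1}\le\bigl(e^{-(1-\epsilon)}+e^{2\epsilon m}t_m^\theta\bigr)t_m\le e^{-(1-2\epsilon)}t_m\le e^{-c(m+1)}.
\]
By induction, $t_m=O(e^{-(1-2\epsilon)m})$. In particular, the neighborhood lies in $W_x$.

The successive differences of $\pi L_m\inv z_m$ are $\pi L_{m+1}\inv R_m(z_m)$. On our neighborhood their $C^s$ norms are at most $e^{m+o(m)}t_m^{1+\theta}$. This is summable because $(1+\theta)(1-2\epsilon)>1$. So $\psi_x$ is $C^s$ near $z$, and $z$ and $s$ were arbitrary. Each approximating map vanishes at $y$ and has derivative $\pi$ there, which proves (1).

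(3) Since $\epsilon$ was arbitrary, the estimate $|z_m|\le e^{-\rho m+o(m)}$ holds with $\rho=1$. Suppose it holds for some $\rho\ge1$, and put $w_j=L_{j+1}\inv R_j(z_j)$. Summing \eqref{eq:rec} gives
\[
z_m-L_m\psi_x(z)=L_m(1-\pi)\Bigl(L_{m_0}\inv z_{m_0}+\sum_{m_0\le j<m}w_j\Bigr)-\sum_{j\ge m}L_m\pi w_j.
\]
As $|R_j(z_j)|\le e^{-(1+\theta)\rho j+o(j)}$, the bounds \eqref{eq:osel} yield
\begin{equation}\label{eq:asym}
|z_m-L_m\psi_x(z)|\le e^{-\min\{\tau,(1+\theta)\rho\}m+o(m)}.
\end{equation}
If $\psi_x(z)=0$, this improves $\rho$ to $\min\{\tau,(1+\theta)\rho\}$. After finitely many repetitions we reach $\rho=\tau$.

(2) Use primes for the objects attached to $x'$. The sequence $a^mha^{-m}$ is bounded, so $(F_m'F_m\inv)^{\pm1}$ are tempered by \eqref{eq:growth}. This gives $W_{x'}=W_x$. Taylor's formula for $F'_mF_m\inv$ at $y_m$ gives
\[
z_m'=\Lambda_m(z_m)+O\bigl(e^{o(m)}|z_m|^{1+\theta}\bigr).
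\]
The maps $\Lambda_m$ are affine, do not depend on $z$, and have linear parts of norm at most $e^{o(m)}$. Substitute \eqref{eq:asym} with $\rho=1$, and apply $\pi'(L_m')\inv$, whose norm is at most $e^{m+o(m)}$. The errors still tend to zero, so
\[
\psi_{x'}(z)=\lim_m\pi'(L_m')\inv\Lambda_m\bigl(L_m\psi_x(z)\bigr).
\]
The set $\psi_x(W_x)$ has interior in $E(x)$, and affine maps that converge on such a set converge to an affine map $\Lambda$. The image of $\Lambda$ has interior in $E(x')$, which has the same dimension as $E(x)$. So $\Lambda$ is bijective.
\end{proof}

The family $\psi_x$ is $\Gamma$-equivariant by its formula. Also, for $b\in A$ and a.e.\ $x$,
\begin{equation}\label{eq:psiA}
\psi_{bx}=\psi_x.
\end{equation}
Indeed, the two maps differ by an affine map, and they have the same value and derivative at $y$.

\section{Measure rigidity and the proof of Theorem \ref{thm:tech} for $\SL(n,\R)$}\label{sec:rig}

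\subsection{Atoms and their basins}
\begin{lemma}\label{lem:atoms}
There is an integer $k\ge1$ such that the following hold.
\begin{enumerate}
\item For a.e.\ $g$, the measure $\mu_g$ is uniform on $k$ points, whose basins are disjoint.
\item For each $v\in V$ and a.e.\ $x$, the basin $W_x$ contains exactly one atom $\phi_x(v)$ of $\mu_{vg}$. Moreover, $d_g(y,\phi_x(v))\to0$ in $\mu$-measure as $v\to e$.
\item For each root $\beta$, the group $A_\beta=\ker\beta\subset A$ is ergodic on $(M^\alpha,\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The measures $\mu_g\otimes\mu_g$ define an $a$-invariant probability measure on $(G\times M\times M)/\Gamma$. On the set where $z\in W_{(g,y)}$, the function $d_g(y,z)$ tends to zero along $a$-orbits. By recurrence, it vanishes a.e.\ on this set. So $\mu_g(\{y\})=\mu_g(W_x)$ for a.e.\ $x$. This number is positive, since $W_x$ is open and $y\in\operatorname{supp}\mu_g$. It is $A$-invariant, hence constant, and the constant must have the form $1/k$. Basins in one fiber are classes of an equivalence relation, so distinct atoms have disjoint basins.

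(2) Let $N_x\subset W_x$ be an open $d_g$-ball about $y$ whose radius is a measurable function on $M^\alpha$. Translation is continuous in measure. So, as $v\to e$, the map $g\mapsto\mu_{vg}$ tends to $g\mapsto\mu_g$ in measure on a fundamental domain, for the weak-$*$ topology. Apply the portmanteau theorem along a.e.\ convergent subsequences. Since $\mu_g(N_x)>0$, we get
\begin{equation}\label{eq:port}
\mu\{x:\mu_{vg}(N_x)>0\}\to1\qquad\text{as }v\to e.
\end{equation}
The sets $\Omega_v=\{x:\mu_{vg}(W_x)>0\}$ satisfy $a^m\Omega_v=\Omega_{a^mva^{-m}}$, so \eqref{eq:port} gives $\mu(\Omega_v)=1$. Thus $W_x$ contains an atom of $\mu_{vg}$. By Proposition \ref{prop:lin}(2), $W_x$ is the basin of this atom, so by (1) it contains no other. Convergence in measure follows from \eqref{eq:port}, as $N_x$ may be arbitrarily small.

(3) Let $\Omega$ be $A_\beta$-invariant. Its fiber measure is an $A_\beta$-invariant function on $G/\Gamma$ with values in $\frac1k\mathbb Z$. The group $A_\beta$ is nontrivial because the rank is at least $2$. So Moore's theorem gives $\mu(\Omega)\in\frac1k\mathbb Z$. The same applies to $\Omega\mathbin\triangle b\Omega$ for $b\in A$. But $\mu(\Omega\mathbin\triangle b\Omega)$ is continuous in $b$, and $A$ is connected. Hence $\Omega$ is $A$-invariant modulo null sets, and so it is null or conull.
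\end{proof}

For a.e.\ $g$, the map $y\mapsto\phi_{(g,y)}(v)$ is a bijection from the atoms of $\mu_g$ to those of $\mu_{vg}$. Hence $T_v(x)=(vg,\phi_x(v))$ preserves $\mu$. For $v,w\in V$ and $b\in A$, uniqueness gives, almost everywhere,
\begin{equation}\label{eq:phi}
\phi_{T_vx}(w)=\phi_x(wv),\qquad\phi_{bx}(bvb\inv)=\phi_x(v).
\end{equation}

\subsection{Atoms move affinely along root groups}
For $v\in V$, let $f(v)$ be the section
\[
f(v)\colon x\mapsto\psi_x(\phi_x(v))\in E(x).
\]
It is jointly measurable in $(v,x)$. We view $f$ as a map from $V$ to the vector space of measurable sections of $E$ over $(M^\alpha,\mu)$, modulo null sets. The group $A$ acts linearly on this space. The map $f$ has three properties.
\begin{enumerate}
\item[(F1)] $f(e)=0$, and $f(v)\to0$ in measure as $v\to e$.
\item[(F2)] $f(bvb\inv)=b\cdot f(v)$ for $b\in A$.
\item[(F3)] If $\sum c_if(w_i)=0$ for real numbers $c_i$ with $\sum c_i=0$, then $\sum c_if(w_iv)=0$ for all $v\in V$.
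\end{enumerate}
Property (F1) follows from Lemma \ref{lem:atoms}(2), and (F2) from \eqref{eq:psiA} and \eqref{eq:phi}. For (F3), evaluate the given relation at $T_vx$ to get $\sum c_i\psi_{T_vx}(\phi_x(w_iv))=0$. By Proposition \ref{prop:lin}(2), $\psi_{T_vx}$ differs from $\psi_x$ by an affine bijection, and affine bijections preserve such relations.

\begin{proposition}\label{prop:affine}
Let $\beta\in\Phi$ have root group $\{u_t\}_{t\in\R}$. Then each $f(u_t)$ is a section of $E_\beta$, and it is either zero a.e.\ or nonzero a.e. For all $t\in\R$ and $v\in V$,
\begin{equation}\label{eq:affine}
f(u_tv)=(1-t)f(v)+tf(u_1v).
\end{equation}
\end{proposition}

\begin{proof}
Write $f_t=f(u_t)$. By (F2), this section is $A_\beta$-invariant, and so is its component in each $E_{\beta'}$. For $\beta'\ne\beta$, choose $b\in A_\beta$ with $\lambda_{\beta'}(b)<0$. The norm of the $E_{\beta'}$-component tends to zero along $b$-orbits, so it vanishes by recurrence. Thus $f_t$ is an $A_\beta$-invariant section of the line bundle $E_\beta$. By Lemma \ref{lem:atoms}(3), its zero set is null or conull, and the ratio of two nonzero invariant sections is constant.

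Hence $f_2=(1+\kappa)f_1$ for a real number $\kappa$. (If $f_1=0$, then $f_2=0$ by (F2), and we take $\kappa=1$.) Applying (F2) gives $f_{2t}=(1+\kappa)f_t$ for all $t>0$. Since $f_0=0$, this reads $f_{2t}-f_t=\kappa(f_t-f_0)$. So (F3) gives
\begin{equation}\label{eq:kappa}
f_{s+2t}-f_{s+t}=\kappa\,(f_{s+t}-f_s)\qquad(s\in\R,\ t>0).
\end{equation}

Suppose $f_1\ne0$. Then $f_2\ne0$ by (F2), so $\kappa\ne-1$. Taking $s=-1$ and $t=1$ in \eqref{eq:kappa} shows $\kappa\ne0$. Now compute $f_4$ by doubling twice, and also by adding four unit increments:
\[
(1+\kappa)^2f_1=f_4=(1+\kappa+\kappa^2+\kappa^3)f_1.
\]
Dividing by $1+\kappa$ gives $\kappa=\kappa^2$. Therefore $\kappa=1$.

So in all cases \eqref{eq:kappa} says that $t\mapsto f_t$ preserves midpoints. By (F1) it is additive and continuous, and hence $f_t=(1-t)f_0+tf_1$. A last application of (F3) gives \eqref{eq:affine}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tech} for $G=\SL(n,\R)$}
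Here $V\cong\R^{n-1}$ is the direct product of its root groups, and $\Phi$ is a basis of the dual of $A$. Choose $a$ with $\lambda_\beta(a)=-1$ for all $\beta\in\Phi$. Then $E(x)=T_yM$ and $D_y\psi_x$ is the identity.

For a.e.\ $x$, the map $\psi_x$ is injective. Indeed, it is injective on a $d_g$-ball about $y$ of measurable radius $\epsilon(x)>0$. By recurrence, any two points of $W_x$ lie within $d_{a^mg}$-distance $\epsilon(a^mx)$ of $y$ for some $m$, and $\psi_x=\psi_{a^mx}$.

It follows that $f(u_1)\ne0$ for each root group $\{u_t\}$ in $V$. Otherwise $\phi_x(u_1)=y$ a.e., so $u_1$ preserves $\mu$, contrary to $V\cap Q=\{e\}$.

Apply \eqref{eq:affine} in each coordinate of $V$, and then apply Fubini's theorem. For a.e.\ $x$, we obtain a polynomial map $P_x\colon V\to T_yM$ with
\[
\psi_x(\phi_x(v))=P_x(v)\qquad\text{for a.e. }v.
\]
Explicitly, $P_x$ is affine in each coordinate and interpolates the values of $f$ at the vertices of the unit cube. So $P_x(e)=0$, and the partial derivatives of $P_x$ at $e$ are the nonzero vectors $f(u_1)(x)\in E_\beta(x)$, $\beta\in\Phi$. These form a basis of $T_yM$.

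Near $e$, therefore, $\phi_x$ agrees a.e.\ with the $C^r$ local diffeomorphism $\psi_x\inv\circ P_x$. For a.e.\ $g$ this holds at all $k$ atoms of $\mu_g$. The resulting $k$ maps take values in disjoint basins, and they give all the atoms of $\nu_{\xi(vg)}$ for a.e.\ small $v$. Thus $\xi(g)$ is smooth. \qed

\medskip
This completes the proof of Theorem \ref{thm:sl}.

\section{Proof of Theorem \ref{thm:tech} for general $\R$-split groups}\label{sec:split}

In general we cannot make all exponents of $a$ equal. Instead we linearize only the slowest direction, which needs no extra regularity, and we translate this one coordinate by elements of $Q$.

\subsection{One coordinate}
Order the roots so that $\Phi$ consists of negative roots. Since $Q$ is maximal, there is exactly one $\beta\in\Phi$ with $-\beta$ simple. Let $\{u_t\}$ be its root group. Choose $b\in A_\beta$ on which all other simple roots are positive. Then $\lambda_{\beta'}(b)<0$ for all $\beta'\in\Phi\smallsetminus\{\beta\}$.

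Choose $a_0\in A$ with $\lambda_\beta(a_0)=-1$, and put $a=ba_0$. After replacing $b$ by a large power, we have $E=E_\beta$ and may take $\tau>1+C_1d_G(a_0,e)$, with $C_1$ as in \eqref{eq:growth}.

We claim that $f(u_1)\ne0$. Otherwise, for a.e.\ $x$, Proposition \ref{prop:lin}(3) applies to $z=\phi_x(u_1)$. Then \eqref{eq:growth} gives
\[
d_{b^mg}(y,z)\le e^{C_1d_G(a_0,e)m+o(m)}\,d_{a^mg}(y,z)\to0.
\]
By \eqref{eq:phi}, $z=\phi_{b^mx}(u_1)$ for all $m$. So $z=y$ by recurrence, and $u_1$ preserves $\mu$. This is a contradiction.

Write $\psi_x=\bar\psi_x\cdot f(u_1)(x)$, with $\bar\psi_x\colon W_x\to\R$ of class $C^r$. Each $v\in V$ has a unique expression $v'u_{\chi(v)}$, where $v'$ is an ordered product of elements of the other root groups. By Proposition \ref{prop:affine}, $f$ vanishes on those groups. So (F3) and \eqref{eq:affine} give $f(v)=\chi(v)f(u_1)$.

Define a smooth function $\chi_g$ on the open set $\xi(Vg)$ by $\chi_g(\xi(vg))=\chi(v)$. For a.e.\ $x$,
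\begin{equation}\label{eq:one}
\bar\psi_x(z)=\chi_g(\xi)\qquad\text{for all }(\xi,z)\in X\cap\bigl(\xi(Vg)\times W_x\bigr).
\end{equation}
Indeed, this holds $\bar\mu$-a.e.\ on the open set $\xi(Vg)\times W_x$ by Fubini's theorem, and hence on the support by continuity.

\subsection{The support lies locally in graphs}
A \textbf{box} is an open set $O\times N\subset B\times M$ that meets $X$, with $O$ connected, together with a $C^r$ diffeomorphism $\sigma\colon O\to N$ whose graph contains $X\cap(O\times N)$.

\begin{lemma}\label{lem:box}
There is a countable $\Gamma$-invariant family of boxes covering $\bar\mu$-almost every point.
\end{lemma}

\begin{proof}
Identify $T_{\xi(g)}B$ with $\lieg/\lieq$ using the curves $\xi(\exp(tY)g)$. For $q\in Q^\circ$, the differential of $\chi_{qg}$ at $\xi(qg)=\xi(g)$ is $d_e\chi\circ\Ad_q$. The Killing form identifies $(\lieg/\lieq)^*$ with the nilradical of $\lieq$, and it identifies $d_e\chi$ with a nonzero vector in $\lieg^{-\beta}$. This vector generates the nilradical as a $\lieq$-module, since each root space of the nilradical is an iterated bracket of simple root spaces that involves $\lieg^{-\beta}$. So the differentials of the $\chi_{qg}$ span the cotangent space. This remains true if $q$ is restricted to a conull set.

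For a.e.\ $x$, the relation \eqref{eq:one} holds at $qx$ for a.e.\ $q\in Q^\circ$. Choose such elements $q_i$ so that the functions $\chi_{q_ig}$ are coordinates near $\xi(g)$. Near $(\xi(g),y)$, the equations $\chi_{q_ig}(\xi)=\bar\psi_{q_ix}(z)$ then confine $X$ to a set $\{(H(z),z)\}$, where $H$ is $C^r$.

Countably many such neighborhoods cover a.e.\ point. Since $\dim M=\dim B$, Sard's theorem shows that the critical values of each $H$ form a Lebesgue null set. As $\bar\mu$ projects to Lebesgue measure, $H$ is a local diffeomorphism at $z$ for $\bar\mu$-a.e.\ $(\xi,z)$ in its neighborhood. The local inverses give boxes. Take a countable subcover and add its $\Gamma$-translates.
\end{proof}

\subsection{Continuity along a fastest root group}
Give $\liev$ an inner product in which the root spaces are orthogonal. Choose $\beta_0\in\Phi$ maximizing $\omega=-\beta_0(a)$, so that $\Ad_a\inv$ has norm $e^\omega$ on $\liev$. Let $Y\in\lieg^{\beta_0}$ be a unit vector, and put $w_t=\exp(tY)$. By \eqref{eq:phi},
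\begin{equation}\label{eq:scale}
\phi_x(w_t)=\phi_{a^mx}(w_{e^{-\omega m}t}).
\end{equation}

\begin{lemma}\label{lem:cont}
For a.e.\ $x$, the map $t\mapsto\phi_x(w_t)$ agrees a.e.\ with a continuous map $\R\to M$.
\end{lemma}

\begin{proof}
Choose a box from Lemma \ref{lem:box} containing $(\xi(g),y)$. Let $J_x\colon\liev\to T_yM$ be the derivative at $e$ of $v\mapsto\sigma(\xi(vg))$. Two $C^1$ maps have the same derivative a.e.\ on the set where they agree. So $J_x$ is a.e.\ independent of the box and is $\Gamma$-equivariant. It satisfies $J_{ax}=J_x\Ad_a\inv$. By \eqref{eq:growth}, the functions $\log\|J_x^{\pm1}\|_g$ have integrable increments under $a$. Birkhoff's theorem and recurrence then show that they are $o(m)$ along a.e.\ orbit.

Fix $t\ne0$ and put $z=\phi_x(w_t)$. Let
\[
\zeta_m(x,t)=(L_mJ_{a^mx})\inv z_m\in\liev,\qquad\eta_m=e^{\omega m}|\zeta_m(x,t)|,
\]
with $\eta_m=\infty$ if $z_m$ is undefined. In the coordinates $\zeta_m$, the maps $F_mF_{m+1}\inv$ are tempered, fix $0$, and have derivative $\Ad_a\inv$ there. So there are constants $K_m=e^{o(m)}$, depending only on $x$, such that
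\[
|\zeta_m|\le e^\omega|\zeta_{m+1}|+K_m|\zeta_{m+1}|^{1+\theta}\qquad\text{whenever }K_m|\zeta_{m+1}|\le1.
\]
In that case $\eta_m\le\eta_{m+1}(1+K_me^{-\theta\omega m}\eta_{m+1}^\theta)$. The series $\sum K_me^{-\theta\omega m}$ converges. Downward induction therefore gives $\delta(x)>0$, independent of $m$ and $t$, such that
\begin{equation}\label{eq:back}
\eta_m\le\delta(x)\quad\Longrightarrow\quad\eta_0\le2\eta_m.
\end{equation}

As $t'\to0$, Lemma \ref{lem:atoms}(2) shows that the point $(\xi(w_{t'}g),\phi_x(w_{t'}))\in X$ lies in the chosen box with probability tending to $1$. When it does, $\phi_x(w_{t'})=\sigma(\xi(w_{t'}g))$. Hence $\zeta_0(x,t')/t'\to Y$ in measure. By \eqref{eq:scale}, $\zeta_m(x,t)=\zeta_0(a^mx,e^{-\omega m}t)$. So $\eta_m\to|t|$ in measure, and almost everywhere along a subsequence.

By \eqref{eq:back} and Fubini's theorem, for a.e.\ $x$ we have $|\zeta_0(x,t)|\le2|t|$ for a.e.\ $|t|<\delta(x)$. So there is a measurable $\delta'(x)>0$ such that $(\xi(w_tg),\phi_x(w_t))$ lies in the box for a.e.\ $|t|<\delta'(x)$. On this interval, $\phi_x(w_t)$ agrees a.e.\ with the continuous map $\sigma(\xi(w_tg))$. By \eqref{eq:scale}, a continuous version also exists for $|t|<e^{\omega m}\delta'(a^mx)$. By recurrence, these intervals exhaust $\R$.
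\end{proof}

\subsection{The graphs consist of atoms}
Fix a box, and let $O'$ be the set of $\xi\in O$ for which $\sigma(\xi)$ is an atom of $\nu_\xi$. It has positive measure because the box meets $X$. We show that it is conull in $O$.

By Lemma \ref{lem:cont}, for a.e.\ $g$ there are continuous curves $c_1,\dots,c_k$ in $M$ whose values are the atoms of $\nu_{\xi(w_tg)}$ for a.e.\ $t$. As $X$ is closed, $(\xi(w_tg),c_j(t))\in X$ for all $t$. Let $I$ be an interval on which $\xi(w_tg)\in O$. The set
\[
\{t\in I:c_j(t)=\sigma(\xi(w_tg))\}
\]
is closed in $I$. It is also open, since it equals $\{t\in I:c_j(t)\in N\}$. So $\mathbf 1_{O'}(\xi(w_tg))$ is a.e.\ constant on $I$.

Consider $g\mapsto\mathbf 1_{O'}(\xi(g))$ as a distribution on the open set $\{g:\xi(g)\in O\}$. It is annihilated by the right-invariant vector fields of $Y$ and of $\lieq$, and therefore by their iterated brackets. These span $\lieg$, because $\lieq$ is maximal. So $\mathbf 1_{O'}$ is a.e.\ constant on the connected set $O$, and $O'$ is conull.

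For a.e.\ $\xi$, each of the $k$ atoms of $\nu_\xi$ lies in a box over $\xi$. The corresponding maps $\sigma_1,\dots,\sigma_k$ take distinct values near $\xi$. By what we just proved, they give all the atoms over a.e.\ nearby point. Thus $\xi$ is smooth. \qed

\subsection{Choice of $\mu$ when the center is infinite}\label{ss:center}
It remains to justify the choice made in \S\ref{ss:mu}. The subgroup $\Gamma\cap\calZ$ has finite index in $\calZ$, so the ergodicity and minimality statements quoted above reduce to the case of finite center.

Take a $\calZ A$-ergodic component $\hat\mu$ of the measure in Theorem \ref{thm:BFH} that projects to Haar measure and is not $G$-invariant. The exponents of its $A$-ergodic components, and the Lie algebras of their stabilizers, are $\calZ$-invariant and hence a.e.\ constant. So the proof of Lemma \ref{lem:atoms}(1), which did not use the index of $Q_1$, applies to $\hat\mu$ with $\calZ A$-ergodicity in place of $A$-ergodicity. The fiber measures of $\hat\mu$ are thus uniform on $\hat k$ points for some $\hat k$.

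By Moore's theorem, every $A$-invariant set then has $\hat\mu$-measure in $\frac1{\hat k}\mathbb Z$. So $\hat\mu$ has finitely many $A$-ergodic components, and $\calZ$ permutes them. Let $\mu$ be one of them. Its stabilizer $Q_1$ contains $Q^\circ$ and a finite-index subgroup of $\calZ$. Since $\calZ Q^\circ$ has finite index in $Q$, so does $Q_1$.

\begin{thebibliography}{BRW22}

\bibitem[BFH22]{BFH22} A.~Brown, D.~Fisher, and S.~Hurtado, \emph{Zimmer's conjecture: Subexponential growth, measure rigidity, and strong property (T)}, Ann. of Math. 196 (2022), 891--940.

\bibitem[BFH]{BFH} A.~Brown, D.~Fisher, and S.~Hurtado, \emph{Zimmer's conjecture for non-uniform lattices: escape of mass and growth of cocycles}, arXiv:2105.14541.

\bibitem[BRW22]{BRW22} A.~Brown, F.~Rodriguez Hertz, and Z.~Wang, \emph{Invariant measures and measurable projective factors for actions of higher-rank lattices on manifolds}, Ann. of Math. 196 (2022), 941--981.

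\bibitem[BRW]{BRW} A.~Brown, F.~Rodriguez Hertz, and Z.~Wang, \emph{Boundary actions by higher-rank lattices: Classification and embedding in low dimensions, local rigidity, smooth factors}, arXiv:2405.16202.

\bibitem[GK]{GK} M.~Guysinsky and A.~Katok, \emph{Normal forms and invariant geometric structures for dynamical systems with invariant contracting foliations}, Math. Res. Lett. 5 (1998), 149--163.

\bibitem[KK]{KK} B.~Kalinin and A.~Katok, \emph{Measure rigidity beyond uniform hyperbolicity: invariant measures for Cartan actions on tori}, J. Mod. Dyn. 1 (2007), 123--146.

\bibitem[KS]{KS} B.~Kalinin and V.~Sadovskaya, \emph{Normal forms for non-uniform contractions}, J. Mod. Dyn. 11 (2017), 341--368.

\bibitem[KaSp]{KaSp} A.~Katok and R.~Spatzier, \emph{Invariant measures for higher-rank hyperbolic abelian actions}, Ergodic Theory Dynam. Systems 16 (1996), 751--778.

\bibitem[LMR]{LMR} A.~Lubotzky, S.~Mozes, and M.~S.~Raghunathan, \emph{The word and Riemannian metrics on lattices of semisimple groups}, Publ. Math. IH\'ES 91 (2000), 5--53.

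\bibitem[Mel]{Mel} K.~Melnick, \emph{Non-stationary smooth geometric structures for contracting measurable cocycles}, Ergodic Theory Dynam. Systems 39 (2019), 392--424.

\bibitem[Mos]{Mos} G.~D.~Mostow, \emph{Strong rigidity of locally symmetric spaces}, Ann. of Math. Studies 78, Princeton University Press, 1973.

\bibitem[RW]{RW} F.~Rodriguez Hertz and Z.~Wang, \emph{Real-analytic actions of lattices in $\SL(n,\R)$ on compact $n$-manifolds}, arXiv:2611.27055.

\bibitem[RuW]{RuW} D.~Ruelle and A.~Wilkinson, \emph{Absolutely singular dynamical foliations}, Comm. Math. Phys. 219 (2001), 481--487.

\bibitem[Zim]{Zim} R.~J.~Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}
\end{document}
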